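# Classicality of overconvergent modular forms by a fixed point argument

Claude

*Autonomous unpublished manuscript*

**Résumé.** Le critère de classicité de Bijakowski pour les variétés de Shimura PEL non ramifiées de type (A) ou (C) est déduit du théorème du point fixe de Banach. Une même inégalité de contraction fournit le prolongement d'une forme propre et son analyticité.

**Abstract.** We deduce Bijakowski's classicality criterion for unramified PEL Shimura varieties of type (A) or (C), with the same slope bounds, from Banach's fixed point theorem. One contraction estimate gives both the extension of an eigenform and its analyticity. The Hecke correspondence is never decomposed.

**Contents.** Introduction. 1. Preliminaries. 2. Analytic continuation. 3. The case of Shimura varieties of type (C). 4. The case of Shimura varieties of type (A).

## Introduction

Coleman's theorem [Co] gives a numerical test for classicality: an overconvergent $U_p$-eigenform of weight $k$ is classical when its slope is less than $k-1$. Buzzard [Bu] and Kassaei [Ka] turned this into a problem of analytic continuation. The eigenvalue equation carries the form across the supersingular locus. On the remaining ordinary locus the form is defined by a series, and a gluing lemma joins the two pieces.

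This method was taken to higher dimension by Sasaki [Sa], Pilloni [Pi] and Pilloni–Stroh [PS1, PS2], among others, while Johansson [Jo] and Tian–Xiao [TX] followed Coleman's cohomological approach. Bijakowski [Bi] obtained the theorem below, which was published jointly with Pilloni and Stroh [BPS]. Boxer and Pilloni [BP1, BP2] have since proved more general results, often with better bounds. They use cohomology with support, the spectral theory of compact operators and, in higher dimension, the Hodge–Tate period map. For modular curves, Howe [Ho] gave a proof through completed cohomology.

Our purpose is to give a short and elementary proof of the theorem of [Bi]. As in [Bi, §3.1], non-compact curves, for which Koecher's principle fails, are left aside. Let $\pi_1,\dots,\pi_h$ be the primes above $p$ of the totally real field of the Shimura datum. Let $d_i$ be the degree of $\pi_i$, and $\Sigma_i$ the set of $p$-adic embeddings that induce it.

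**Theorem.** *Let $X$ be a PEL Shimura variety of type (A) or (C), of Iwahori level at $p$, with non-empty ordinary locus. Assume that over $\mathbb Q_p$ its simple algebra is a product of matrix algebras over unramified extensions. Let $f$ be an overconvergent form of weight $\kappa$ with $U_if=\alpha_if$ for all $i$. Then $f$ is classical provided that, for all $i$,*

$$v(\alpha_i)+\frac{d_i\,g(g+1)}2<\min_{\sigma\in\Sigma_i}k_{g,\sigma}\qquad\text{in type (C),}$$

$$v(\alpha_i)+d_i\,a_ib_i<\min_{\tau\in\Sigma_i}\,(k_{a_i,\tau}+l_{b_i,\tau})\qquad\text{in type (A).}$$

Here $g$ is the genus and $(a_i,b_i)$ is the signature at $\pi_i$. The weights and operators are recalled in Sections 3 and 4.

We now explain the method. In [Bi] and [BPS], every approximation to the extension of $f$ is required to be analytic on its domain. This forces one to split each iterate of $U_i$ into good and bad parts, on a stratification that depends on the iterate. The strata must then be thickened, and the resulting series glued modulo powers of $p$.

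We work instead with arbitrary bounded families of values, with no regularity condition. After a change of norm, $\alpha_i^{-1}U_i$ is a contraction on the families that extend $f$, so it has a fixed point. We measure the failure of this fixed point to be analytic by a real-valued function, its *oscillation*. The same estimate contracts the oscillation, which therefore vanishes, and a family with zero oscillation is analytic. The norm of the Hecke correspondence has to be computed only at points where the $p$-torsion splits as a direct product. There the computation reduces to a diagonal matrix with entries $1$ and $p$.

**Remark.** Several ingredients come from earlier work. The degree is due to Fargues [Fa]. Its monotonicity under $U_p$, the equality case and the norm estimate come from [Pi] and [Bi]. Treating one prime at a time is Sasaki's idea [Sa]. Our fixed point is the sum of Kassaei's series. The oscillation is an elementary substitute for the obstruction class in cohomology with support used in [BP1, BP2]. The change of norm is the usual device of adapted norms in dynamics. The contribution of this paper is Theorem 2.1 with its proof, together with a short proof of the gluing lemma.

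**Remark.** Besides the definitions of the moduli spaces and their Hecke operators, we use basic affinoid algebra, the first properties of the degree, Dieudonné modules over a field, and Koecher's principle. No lemma of [Bi] is assumed, and neither is the theorem of Bartenwerfer on which Kassaei's gluing lemma rests.

Section 1 introduces the oscillation, proves the gluing lemma and recalls the degree. Section 2 proves a continuation theorem for an arbitrary correspondence. Sections 3 and 4 apply it in types (C) and (A).

## 1. Preliminaries

### 1.1 Rigid geometry

Let $K$ be a finite extension of $\mathbb Q_p$, with $v(p)=1$ and $|\cdot|=p^{-v}$. By a *space* we mean a smooth, separated, quasi-compact rigid space over $K$, regarded as a Berkovich space [Be, §1]. It is compact and Hausdorff, and each point $x$ has a completed residue field $\mathscr H(x)$. Topological terms refer to the Berkovich topology, and affinoid domains are strict. An analytic section on an open subset is a compatible system of sections on the affinoid domains that it contains.

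Let $\mathcal E$ be a vector bundle on a space $X$. A *norm* on $\mathcal E$ is a family of norms on the fibres $\mathcal E(x)=\mathcal E\otimes\mathscr H(x)$ of the following kind. On each member of some finite affinoid cover, $\mathcal E$ has a basis $(e_j)$ such that

$$\Big|\sum_j\lambda_je_j\Big|_x=\rho(x)\max_j|\lambda_j|,$$

with $\rho>0$ continuous. A locally free formal model gives a norm, with $\rho=1$. Norms can be pulled back. If $\phi$ is a morphism of normed bundles, its operator norm $\|\phi\|_x$ is continuous in $x$.

**Definition 1.1.** Let $\ell^\infty(X,\mathcal E)$ be the Banach space of all families $s=(s(x))_{x\in X}$, with $s(x)\in\mathcal E(x)$, such that $\|s\|=\sup_x|s(x)|$ is finite. It contains $H^0(X,\mathcal E)$. The *oscillation* of $s$ at $x$ is

$$\operatorname{osc}_xs=\inf_{(W,u)}\ \sup_{y\in W}|s(y)-u(y)|,$$

where $W$ runs over the open neighbourhoods of $x$ and $u$ over the analytic sections on $W$.

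Taking $u=0$ shows that $\operatorname{osc}_xs\le\|s\|$.

Pull-backs and morphisms of bundles act on families point by point. So does the trace of a finite flat morphism $\psi:Y\to X$. Indeed, the fibre over $x$ is given by a finite $\mathscr H(x)$-algebra whose reduced quotient is $\prod_{\psi(y)=x}\mathscr H(y)$, and the trace of this algebra kills nilpotents. We obtain a map

$$\operatorname{Tr}:\ell^\infty(Y,\psi^*\mathcal E)\to\ell^\infty(X,\mathcal E)$$

that extends the usual trace. A trace is a sum of conjugates, so $|\operatorname{Tr}s(x)|\le\max_{\psi(y)=x}|s(y)|$.

**Lemma 1.2.** *The oscillation satisfies the same bounds as the absolute value:*

1. $\operatorname{osc}_y(\psi^*s)\le\operatorname{osc}_{\psi(y)}s$ *for any morphism of spaces $\psi$;*
2. $\operatorname{osc}_x(\phi s)\le\|\phi\|_x\operatorname{osc}_xs$ *for any morphism of normed bundles $\phi$;*
3. $\operatorname{osc}_x(\operatorname{Tr}s)\le\max_{\psi(y)=x}\operatorname{osc}_ys$ *for $\psi:Y\to X$ finite and flat.*

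*Proof.* For (1), pull back a local approximation of $s$. For (2), apply $\phi$ to it and use the continuity of $\|\phi\|_x$.

For (3), let $\gamma$ exceed the right-hand side. The finitely many points above $x$ have pairwise disjoint open neighbourhoods, on each of which $s$ is within $\gamma$ of an analytic section. Together these sections form an analytic section $u$ on an open set $W\supset\psi^{-1}(x)$. Since $Y$ is compact, $W'=X\setminus\psi(Y\setminus W)$ is an open neighbourhood of $x$, and $\psi^{-1}(W')\subset W$. On $W'$ the section $\operatorname{Tr}u$ is analytic and within $\gamma$ of $\operatorname{Tr}s$. ∎

The next statement is a form of Kassaei's gluing lemma [Ka, Pi]. Xie [Xi] proves a more general version, and also reduces to the polydisc by Noether normalization. On the polydisc we use a device familiar from perfectoid theory [Sc]: taking $p$-th powers improves a congruence without changing the cover.

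**Lemma 1.3.** *If $s\in\ell^\infty(X,\mathcal E)$ has zero oscillation at every point, then $s$ is analytic.*

*Proof.* Analytic sections glue along finite affinoid covers. By Lemma 1.2 we may therefore assume that $X$ is a connected affinoid and that $\mathcal E=\mathcal O_X$, with its usual norm. The families with zero oscillation form an $\mathcal O(X)$-algebra $\mathcal C(X)$. For $s\in\mathcal C(X)$, the real function $|s|$ is continuous.

*The polydisc.* Let $X=\mathbb D$ have algebra $R=K\langle t_1,\dots,t_r\rangle$, and let $0\ne s\in\mathcal C(\mathbb D)$. We claim that there are a power $q$ of $p$ and an element $w\in R$ with

$$\|s^q-w\|<\|s\|^q.\tag{1}$$

By compactness, there are a finite affinoid cover $(X_j)$ and functions $u_j\in\mathcal O(X_j)$ with $|s-u_j|\le|p|\,\|s\|$ on $X_j$. For $q=p^m$, the binomial formula and induction on $m$ give

$$|s^q-u_j^q|\le|p|^{m+1}\|s\|^q\quad\text{on }X_j.$$

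By Tate's acyclicity theorem, the Čech differential $\prod\mathcal O(X_j)\to\prod\mathcal O(X_j\cap X_l)$ has kernel $R$ and closed image. These affinoids are reduced, so their supremum norms define their Banach topologies [BGR, 6.2.4]. The open mapping theorem gives a constant $M\ge1$, depending only on the cover, such that a cochain whose coboundary has norm at most $\gamma$ is within $M\gamma$ of an element of $R$. Applied to $(u_j^q)$, this gives $w\in R$ with $\|s^q-w\|\le M|p|^{m+1}\|s\|^q$. For large $m$ we obtain (1).

Let $\xi$ be the Gauss point. By (1), $|w(\xi)|=\|w\|=\|s\|^q$, and hence $|s(\xi)|=\|s\|$. Thus the norm of every element of $\mathcal C(\mathbb D)$ lies in $|\mathscr H(\xi)|=|K|$.

Scale $s$ so that $\|s\|=1$, and let $k$ be the residue field of $K$. By (1), the residue of $s(\xi)$ in $k(t_1,\dots,t_r)$ has the polynomial $\bar w$ as its $q$-th power. It is therefore a polynomial. Lift it to $u\in O_K[t_1,\dots,t_r]$. Then $\|w-u^q\|<1$, so

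$$\|s-u\|^q\le\max\big(|p|,\ \|s^q-u^q\|\big)<1.$$

Since $\|s-u\|\in|K|$, we get $\|s-u\|\le|\varpi|$, where $\varpi$ is a uniformizer of $K$. Iterating shows that $R$ is dense in $\mathcal C(\mathbb D)$. As $R$ is complete, $\mathcal C(\mathbb D)=R$.

*The general case.* The ring $S=\mathcal O(X)$ is a regular domain. Noether normalization gives a finite injection $R\to S$, which is flat because both rings are regular. The trace form of the extension of fraction fields is non-degenerate. Clearing denominators in a pair of dual bases gives $y_j,z_j\in S$ and $0\ne\Delta\in R$ such that

$$\Delta s=\sum_j\operatorname{Tr}(sy_j)\,z_j\qquad\text{for all }s\in S.$$

This $R$-linear identity passes to each fibre algebra, so it holds for all families $s$. If $s\in\mathcal C(X)$, then $\operatorname{Tr}(sy_j)\in\mathcal C(\mathbb D)=R$ by Lemma 1.2. Hence $\Delta\,\mathcal C(X)\subset S$.

Multiplication by $\Delta$ is injective on $\mathcal C(X)$, because $|s|$ is continuous and $\{\Delta\ne0\}$ is dense in $X$. So $\mathcal C(X)$ is a subring of $S[1/\Delta]$ contained in $\Delta^{-1}S$. It is finite over the normal ring $S$, and therefore equals $S$. ∎

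### 1.2 Cohomological correspondences

Let $p_1,p_2:C\to X$ be morphisms of spaces, with $p_1$ finite and flat. Let $\mathcal E$ be a normed bundle on $X$, and $\phi:p_2^*\mathcal E\to p_1^*\mathcal E$ a morphism. The operator

$$T=\operatorname{Tr}_{p_1}\circ\,\phi\circ p_2^*$$

acts on $\ell^\infty(X,\mathcal E)$ and preserves $H^0(X,\mathcal E)$. By §1.1,

$$|Ts(x)|\le\max_{p_1c=x}\ \|\phi\|_c\,|s(p_2c)|,\tag{2}$$

$$\operatorname{osc}_x(Ts)\le\max_{p_1c=x}\ \|\phi\|_c\,\operatorname{osc}_{p_2c}s.\tag{3}$$

A subset $V\subset X$ is *stable* if $p_2(p_1^{-1}V)\subset V$. In that case $Ts|_V$ depends only on $s|_V$, so $T$ acts on sections over $V$.

### 1.3 Degree and direct factors

Let $\Omega$ be a complete algebraically closed extension of $K$, with valuation in $\mathbb R$. Let $G$ be a finite flat commutative group scheme of $p$-power order over $O_\Omega$. Write $\omega_G\simeq\bigoplus_jO_\Omega/x_j$ and set $\deg G=\sum_jv(x_j)$. We use the following facts from [Fa, §3].

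* The degree is additive in short exact sequences, and $\deg G+\deg G^D=\operatorname{ht}G$.
* If $G\to G'$ is an isomorphism on generic fibres, then $\deg G\le\deg G'$, with equality only if the map is an isomorphism.

**Lemma 1.4.** *Let $G$ be the $p$-torsion of a $p$-divisible group over $O_\Omega$. Let $H$ and $L$ be finite flat closed subgroups whose generic fibres are complementary. Then $\deg H\le\deg G/L$. If equality holds, then $G=H\times L$, and every direct summand of $\omega_L$ is free over $O_\Omega/p$.*

*Proof.* Apply the second fact to $H\to G/L$. In the case of equality this map is an isomorphism, so $G=H\times L$. Then $\omega_L$ is a direct summand of $\omega_G$, which is finite and free over the local ring $O_\Omega/p$. ∎

The following standard fact is needed only in type (A).

**Lemma 1.5.** *Let $k$ be an algebraically closed field of characteristic $p$. Let $G$ be a direct factor of the $p$-torsion of a $p$-divisible group over $k$, and suppose that $\mathbb F_{p^d}$ acts on $G$. For each embedding $\sigma:\mathbb F_{p^d}\to k$, the $\sigma$-eigenspaces satisfy*

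$$\dim\omega_{G,\sigma}+\dim\omega_{G^D,\sigma}=\frac{\operatorname{ht}G}{d}.$$

*Proof.* Let $(M,\mathsf F,\mathsf V)$ be the contravariant Dieudonné module of $G$ [Fo, Ch. III]. It has dimension $\operatorname{ht}G$, and the hypothesis gives $\ker\mathsf F=\mathsf VM$ and $\ker\mathsf V=\mathsf FM$. We have $\omega_G=M/\mathsf FM$ and $\omega_{G^D}=(\ker\mathsf V)^\vee=(\mathsf FM)^\vee$. So the left-hand side is $\dim M_\sigma$.

The dimensions of $M_\sigma$ and $M_{\sigma^p}$ both equal the sum of the ranks of $\mathsf F:M_\sigma\to M_{\sigma^p}$ and $\mathsf V:M_{\sigma^p}\to M_\sigma$. Hence all $d$ eigenspaces have the same dimension. ∎

## 2. Analytic continuation

We keep the notation of §1.2.

**Theorem 2.1.** *Let $\delta:X\to\mathbb R$ be continuous, let $t\in\mathbb R$, and put $V=\{\delta>t\}$. Assume that every $c\in C$ satisfies:*

* **(a)** $\delta(p_1c)\le\delta(p_2c)$;
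* **(b)** *if $\delta(p_1c)=\delta(p_2c)\le t$, then $\|\phi\|_c<1$.*

*Let $f$ be a bounded analytic section of $\mathcal E$ on $V$ with $Tf=f$. Then there is a unique $s\in H^0(X,\mathcal E)$ with $s|_V=f$ and $Ts=s$.*

*Proof.* By (a), the open set $V$ is stable. Let $Z$ be the compact set $p_2^{-1}(X\setminus V)$.

*Step 1: change of norm.* Multiply the norm of $\mathcal E$ by $p^{m\delta}$, where $m\ge0$ is an integer. Boundedness is unaffected, and $\|\phi\|_c$ becomes

$$p^{-m(\delta(p_2c)-\delta(p_1c))}\,\|\phi\|_c.$$

The open sets on which this quantity is less than $1$ increase with $m$ by (a), and they cover $Z$ by (a) and (b). So one of them contains $Z$. We may therefore assume that there is $\theta\in(0,1)$ with

$$\|\phi\|_c\le\theta\quad\text{whenever }p_2c\notin V.\tag{4}$$

*Step 2: the fixed point.* Let $\mathcal B\subset\ell^\infty(X,\mathcal E)$ be the closed set of families equal to $f$ on $V$. It contains the extension of $f$ by zero. It is preserved by $T$, because $V$ is stable and $Tf=f$. The difference of two elements $s,s'\in\mathcal B$ vanishes on $V$, so (2) and (4) give

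$$\|Ts-Ts'\|\le\theta\,\|s-s'\|.$$

Hence $T$ has a unique fixed point $s$ in $\mathcal B$.

*Step 3: analyticity.* The oscillation of $s$ vanishes on the open set $V$. Since $s=Ts$, (3) and (4) give

$$\sup_x\operatorname{osc}_xs\le\theta\,\sup_x\operatorname{osc}_xs.$$

This supremum is at most $\|s\|$, so it is zero. By Lemma 1.3, $s$ is analytic. ∎

## 3. The case of Shimura varieties of type (C)

### 3.1 Shimura data and Shimura variety

The definitions are those of [Ko] and [Bi, §4]. Let $B$ be the simple algebra of a PEL datum of type (C) and genus $g$. Its centre $F$ is totally real. The lattice of the datum is self-dual at $p$, and the order $O_B$ satisfies

$$O_B\otimes\mathbb Z_p=\prod_{i=1}^hM_n(\mathbb Z_{p^{d_i}}).$$

The factors correspond to the primes $\pi_i$ of $F$ above $p$. We take $K$ large enough to contain all conjugates of $F$, so that $\Sigma_i$ is a set of embeddings $F\to K$.

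Let $X$ be the quasi-projective $O_K$-scheme of Iwahori level. It classifies abelian schemes $A$ with a prime-to-$p$ polarization, an $O_B$-action satisfying the determinant condition, a tame level structure, and isotropic $O_B$-stable flags

$$H_{i,1}\subset\dots\subset H_{i,g}\subset A[\pi_i],\qquad\operatorname{ht}H_{i,j}=nd_ij.$$

The tame level plays no role below. In particular the Hilbert–Siegel varieties of [Bi, §2] are covered, with $B=F$. The generic fibre $X_{\rm rig}$ of the $p$-adic completion of $X$ is a space in the sense of §1.1.

Put $H_i=H_{i,g}$ and $D_i=\operatorname{ht}H_i=\deg A[\pi_i]$, and define

$$\delta_i=\deg H_i:\ X_{\rm rig}\to[0,D_i].$$

The function $p^{-\delta_i}$ is the norm of the morphism $\det\omega_{A/H_i}\to\det\omega_A$. So $\delta_i$ is continuous, and inequalities $\delta_i\ge t$ with $t\in\mathbb Q$ define compact analytic domains, which are again spaces. Set

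$$X(\varepsilon)=\{\delta_i\ge D_i-\varepsilon\text{ for all }i\}.$$

Then $X(0)$ is the ordinary-multiplicative locus. The $X(\varepsilon)$ with $\varepsilon>0$ rational form a basis of its strict neighbourhoods.

### 3.2 Modular forms

For an $O_B\otimes O_K$-module $M$, let $M_\sigma$ be the summand on which the centre acts through $\sigma$. Let $e\in O_B\otimes\mathbb Z_p$ be the idempotent equal to $E_{1,1}$ in each matrix factor. Then $M_\sigma\simeq(eM_\sigma)^n$, and $e\omega_{A,\sigma}$ is locally free of rank $g$.

A weight is a family of integers $\kappa=(k_{1,\sigma}\ge\dots\ge k_{g,\sigma})_\sigma$. Let $W_\kappa$ be the algebraic induced representation of $\prod_\sigma\mathrm{GL}_g$ over $O_K$ with highest weight $\kappa$. Applying it to the bundles $e\omega_{A,\sigma}$ gives the bundle $\omega^\kappa$ on $X$, and hence a normed bundle on $X_{\rm rig}$. The module $W_\kappa$ is the direct sum of its weight spaces. In each of its weights, all coordinates at $\sigma$ are at least $k_{g,\sigma}$.

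An *overconvergent form* is an element of $\varinjlim_{\varepsilon>0}H^0(X(\varepsilon),\omega^\kappa)$. It is *classical* if it comes from $H^0(X_K,\omega^\kappa)$. Like [Bi], we quote the following consequence of the existence of integral toroidal compactifications. It does not involve Hecke operators.

**Theorem 3.1** (Koecher's principle and GAGA; [PS2], [BPS], see also [La, §8]). *Let $X$ be as above or as in §4.1, and assume that $X_K$ is not a non-proper curve. Then $H^0(X_K,\omega^\kappa)=H^0(X_{\rm rig},\omega^\kappa)$.*

### 3.3 Hecke operators

Let $p_1:C_i\to X_{\rm rig}$ be the finite étale cover classifying the isotropic $O_B$-stable complements $L$ of $H_i$ in the generic fibre of $A[\pi_i]$. Let $p_2:C_i\to X_{\rm rig}$ be the quotient by $L$, with polarization and level structure as in [Bi, §4.4]. The isogeny $A\to A/L$ induces $\phi_i:p_2^*\omega^\kappa\to p_1^*\omega^\kappa$. Set

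$$U_i=p^{-n_i}\operatorname{Tr}_{p_1}\circ\,\phi_i\circ p_2^*,\qquad n_i=\frac{d_i\,g(g+1)}2,\qquad\mu_i=\min_{\sigma\in\Sigma_i}k_{g,\sigma}.$$

The $U_i$ commute on any domain that is stable under all of them. Indeed, for $i\ne j$, both composites are given by the quotients by $L\oplus L'$, with $L\subset A[\pi_i]$ and $L'\subset A[\pi_j]$.

**Proposition 3.2.** *Let $c\in C_i$.*

1. *We have $\delta_i(p_1c)\le\delta_i(p_2c)$, and $\delta_j(p_1c)=\delta_j(p_2c)$ for $j\ne i$.*
2. *If $\delta_i(p_1c)=\delta_i(p_2c)$, then $\|\phi_i\|_c\le p^{-r\mu_i}$ for an integer $r\ge0$ which is zero exactly when $\delta_i(p_1c)=D_i$.*

*Proof.* Represent $c$ over a field $\Omega$ as in §1.3. Then $A$ is an abelian scheme over $O_\Omega$, and we replace $L$ by its schematic closure. The isogeny $A\to A/L$ is an isomorphism on $\pi_j$-divisible groups for $j\ne i$. The $i$-th distinguished subgroup of $A/L$ is $A[\pi_i]/L$. So (1) follows from Lemma 1.4.

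Suppose that equality holds. By Lemma 1.4, $A[\pi_i]=H_i\times L$, and $e\omega_{L,\sigma}$ is free over $O_\Omega/p$, say of rank $r_\sigma$. Here $r_\sigma=0$ for $\sigma\notin\Sigma_i$. This module is the cokernel of

$$e\omega_{A/L,\sigma}\to e\omega_{A,\sigma}.$$

In suitable integral bases, this map is therefore diagonal, with $r_\sigma$ entries equal to $p$ and the others equal to $1$. On each weight space of $W_\kappa$, these diagonal matrices act by a power of $p$ with exponent at least $\sum_\sigma r_\sigma k_{g,\sigma}$. Thus $\|\phi_i\|_c\le p^{-r\mu_i}$ with $r=\sum_\sigma r_\sigma$. Finally, $nr=\deg L=D_i-\delta_i(p_1c)$. ∎

### 3.4 Classicality

**Theorem 3.3.** *Let $f$ be an overconvergent form of weight $\kappa$. Suppose that $U_if=\alpha_if$ and $v(\alpha_i)+n_i<\mu_i$ for every $i$. Then $f$ extends to $X_{\rm rig}$. Hence, under the assumption of Theorem 3.1, $f$ is classical.*

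*Proof.* We may assume $f\ne0$. The hypothesis implies $\alpha_i\ne0$. Put $T_i=\alpha_i^{-1}U_i$, and choose a rational $\varepsilon>0$ such that $f$ is defined on $X(\varepsilon)$ and fixed there by every $T_i$.

*Step 1: each $\mu_i$ is positive.* The restriction of $f$ to $X(0)$ is non-zero. Otherwise, by the identity principle, $f$ would vanish on every connected component of $X(\varepsilon)$ meeting $X(0)$, and so on a strict neighbourhood of $X(0)$. By Proposition 3.2, $X(0)$ is stable and $\|\phi_i\|_c\le1$ above it. Then (2) gives $|p^{n_i}\alpha_i|\le1$. Hence $\mu_i>v(\alpha_i)+n_i\ge0$.

*Step 2: continuation, one prime at a time.* For $0\le i\le h$, put

$$Y_i=\{\delta_j\ge D_j-\varepsilon\text{ for all }j>i\}.$$

These spaces are stable under all the correspondences, and $Y_0=X(\varepsilon)$, $Y_h=X_{\rm rig}$. Starting from $f_0=f$, we construct $f_i\in H^0(Y_i,\omega^\kappa)$ fixed by every $T_j$.

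Suppose that $f_{i-1}$ is given. The open subset $V=\{\delta_i>D_i-\varepsilon\}$ of $Y_i$ is stable under all the correspondences. It lies in the compact space $Y_{i-1}$, so $f_{i-1}$ is bounded on it. We apply Theorem 2.1 on $Y_i$, with

$$\delta=\delta_i,\qquad t=D_i-\varepsilon,\qquad\phi=\alpha_i^{-1}p^{-n_i}\phi_i.$$

Condition (a) is Proposition 3.2(1). At a point $c$ as in condition (b), the integer $r$ of Proposition 3.2(2) is at least $1$. By Step 1,

$$\|\phi\|_c\le p^{\,v(\alpha_i)+n_i-\mu_i}<1.$$

So $f_{i-1}|_V$ has a unique $T_i$-fixed extension $f_i$ to $Y_i$. For every $j$, the section $T_jf_i$ is another such extension, because $T_i$ and $T_j$ commute. Hence $T_jf_i=f_i$.

Finally, $f_h$ is a section on $X_{\rm rig}$ that agrees with $f$ on $X(\varepsilon/2)$. ∎

## 4. The case of Shimura varieties of type (A)

Only the norm estimate needs a further argument.

### 4.1 Shimura data and Shimura variety

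We follow [Bi, §5]. The centre $F$ of $B$ is now a CM field with totally real subfield $F_0$, and $\pi_i$, $d_i$, $\Sigma_i$ refer to $F_0$. The ring $O_B\otimes\mathbb Z_p$ is again a product of $n\times n$ matrix algebras over unramified rings.

Each $\tau\in\Sigma_i$ has two extensions $\sigma,\bar\sigma$ to $F$. If $\pi_i=\pi_i^+\pi_i^-$ splits, we let $\sigma$ be the one inducing $\pi_i^+$. The non-emptiness of the ordinary locus amounts to the following condition [We]: the ranks $(a_i,b_i)$ of $(e\omega_{A,\sigma},e\omega_{A,\bar\sigma})$ depend only on $i$, and $a_i=b_i$ if $\pi_i$ is inert.

The Iwahori structure on $X$ gives a subgroup $H_i\subset A[\pi_i]$ as follows.

* If $\pi_i$ splits, the structure is a flag $(H_{i,j})$ in $A[\pi_i^+]$ with $\operatorname{ht}H_{i,j}=nd_ij$. We put $H_i=H_{i,a_i}\oplus H_{i,a_i}^\perp$, where the orthogonal is taken in $A[\pi_i^-]$.
* If $\pi_i$ is inert, the structure is a self-dual flag $(H_{i,j})$ in $A[\pi_i]$ with $\operatorname{ht}H_{i,j}=2nd_ij$. We put $H_i=H_{i,a_i}$.

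In both cases $H_i$ is $O_B$-stable and equal to its own orthogonal in $A[\pi_i]$. Let $\sigma$ be an embedding of $F$ inducing a prime $\mathfrak p\mid\pi_i$ of degree $d_{\mathfrak p}$. The heights above give

$$\operatorname{ht}H_i[\mathfrak p]=d_{\mathfrak p}\cdot\operatorname{rk}\omega_{A,\sigma}.\tag{5}$$

In particular $D_i:=\operatorname{ht}H_i=\deg A[\pi_i]$. We define $\delta_i=\deg H_i$ and $X(\varepsilon)$ as in §3.1.

In the split case $H_{i,a_i}^\perp\simeq(A[\pi_i^+]/H_{i,a_i})^D$, so $\delta_i=2\deg H_{i,a_i}+nd_i(b_i-a_i)$. In both cases, then, $X(0)$ is the locus where all the $H_{i,a_i}$ are multiplicative, which is the ordinary-multiplicative locus of [Bi].

If $a_ib_i=0$, then $\delta_i=D_i$ everywhere. No continuation and no slope condition are needed at such a prime, and we discard its index.

### 4.2 Modular forms and Hecke operators

A weight is a family

$$\kappa=\big((k_{1,\tau}\ge\dots\ge k_{a_i,\tau}),\ (l_{1,\tau}\ge\dots\ge l_{b_i,\tau})\big)_\tau.$$

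The first sequence is attached to $e\omega_{A,\sigma}$ and the second to $e\omega_{A,\bar\sigma}$. The bundle $\omega^\kappa$ and the overconvergent forms are defined as in §3.2.

The space $C_i$ classifies the isotropic $O_B$-stable generic complements $L$ of $H_i$ in $A[\pi_i]$. In the split case these are the groups $L^+\oplus(L^+)^\perp$, with $L^+$ a complement of $H_{i,a_i}$ in $A[\pi_i^+]$. So this is the correspondence of [Bi, §5.4]. We define $\phi_i$ and the commuting operators $U_i$ as in §3.3, now with

$$n_i=d_ia_ib_i,\qquad\mu_i=\min_{\tau\in\Sigma_i}\,(k_{a_i,\tau}+l_{b_i,\tau}).$$

**Proposition 4.1.** *With this notation, both statements of Proposition 3.2 hold.*

*Proof.* The proof of (1) is unchanged. In the case of equality we again have $A[\pi_i]=H_i\times L$, and each $e\omega_{L,\sigma}$ is free over $O_\Omega/p$, of some rank $r_\sigma$. The same diagonal computation gives

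$$\|\phi_i\|_c\le p^{-\sum_{\tau\in\Sigma_i}(r_\sigma k_{a_i,\tau}+r_{\bar\sigma}l_{b_i,\tau})}.$$

We show that $r_\sigma=r_{\bar\sigma}$. Since $H_i$ is its own orthogonal, the Weil pairing identifies $H_i^D$ with $A[\pi_i]/H_i\simeq L$. This identification exchanges $\sigma$ and $\bar\sigma$. Let $\mathfrak p$ be the prime induced by $\sigma$. The special fibre of $H_i[\mathfrak p]$ is a direct factor of that of $A[p]$, so Lemma 1.5 applies to it. With (5), it gives

$$(\operatorname{rk}\omega_{A,\sigma}-nr_\sigma)+nr_{\bar\sigma}=\operatorname{rk}\omega_{A,\sigma}.$$

Thus $r_\sigma=r_{\bar\sigma}$, and $\|\phi_i\|_c\le p^{-r\mu_i}$ with $r=\sum_{\tau\in\Sigma_i}r_\sigma$. Finally, $2nr=\deg L=D_i-\delta_i(p_1c)$. ∎

### 4.3 Classicality

**Theorem 4.2.** *Let $f$ be an overconvergent form of weight $\kappa$. Suppose that, for every $i$, we have $U_if=\alpha_if$ and*

$$v(\alpha_i)+d_ia_ib_i<\min_{\tau\in\Sigma_i}\,(k_{a_i,\tau}+l_{b_i,\tau}).$$

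*Then $f$ extends to $X_{\rm rig}$. Hence, under the assumption of Theorem 3.1, $f$ is classical.*

*Proof.* The only properties of the Hecke correspondences used in the proof of Theorem 3.3 are their commutativity and Proposition 3.2. That proof applies word for word, with Proposition 4.1 in its place. ∎

Theorems 3.3 and 4.2 together give the theorem of the introduction.
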